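\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}[thm]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\SDiff}{SDiff}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[On the geodesic distance of incompressible flows]{On the geodesic distance of incompressible flows: thin pipes and critical Sobolev exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58D05, 35Q31, 53D05}
\keywords{volume-preserving diffeomorphisms, Hamiltonian diffeomorphisms, vanishing geodesic distance, diameter, SQG equation}

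\begin{abstract}
In this paper we find the exact range in which the right-invariant $W^{s,p}$ distance vanishes on the groups of incompressible motions of a closed manifold. For exact volume-preserving diffeomorphisms in dimension $\nu\geq3$ it vanishes if and only if $s<0$. For Hamiltonian diffeomorphisms in dimension $2n$ it vanishes if and only if $s<0$ and $(s+1)p\leq n$. In particular, on surfaces the SQG metric is exactly critical. We also prove that the volume-preserving group of the sphere $S^\nu$, $\nu\geq3$, has finite $H^s$-diameter if and only if $s<1$, whereas on a surface the diameter is always zero or infinite. This answers two questions of Bauer and Maor. The constructions rest on the subdivision of a flow into thin pipes, an idea taken from recent work of Schiffer and Zizza.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $\nu\geq2$ with a volume form $\mu$. An incompressible motion in $M$ can be recorded by its velocity $u_t$ or by its configurations $f_t$, where $\dot f_t=u_t\circ f_t$. Arnold \cite{Arn} showed that the Euler equations describe the geodesics of the $L^2$ norm of the velocity. Other norms lead to other models. On a surface, the $\dot H^s$ norm gives
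\begin{equation}\label{eq:gsqg}
\partial_t\vartheta+u\cdot\nabla\vartheta=0,\qquad u=\nabla^\perp(-\Delta)^{-1-s}\vartheta .
\end{equation}
This is the Euler equation for $s=0$ and the surface quasi-geostrophic (SQG) equation for $s=-1/2$.

We write $\D(M)$ for the group of time-one maps of \emph{exact} divergence-free fields, those for which $\iota_{u_t}\mu$ is exact. If $M$ is symplectic, $\Ham(M)$ is the group of time-one maps of Hamiltonian fields. On a surface the two groups coincide. On a sphere every divergence-free field is exact. For $s\in\R$ and $1<p<\infty$, either group carries the norm
\begin{equation}\label{eq:norm}
\|f\|=\inf\int_0^1\|u_t\|_{W^{s,p}}\,dt,
\end{equation}
where $u$ ranges over the smooth fields of the corresponding class with time-one map $f$. The \emph{geodesic distance} between $f$ and $g$ is $\|fg^{-1}\|$.

In infinite dimensions such a distance can vanish identically \cite{EP,MM}. For the full diffeomorphism group, Jerrard and Maor \cite{JM} proved that this happens exactly when $s<1$ and $sp\leq\nu$. Bauer and Maor \cite{BM} showed that, as $s$ grows, the diameter of $\mathrm{Diff}(S^\nu)$ is first zero, then finite and positive, and then infinite. They left the incompressible case open \cite[Section 1.4]{BM}.

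\begin{problem}\label{prob}
For volume-preserving and for symplectic diffeomorphisms:
\begin{enumerate}
\item[(a)] What is the critical order below which the geodesic distance vanishes?
\item[(b)] Can the transition from zero to finite to infinite diameter occur on a closed manifold?
\end{enumerate}
\end{problem}

\subsection{The critical exponents}
The best result on (a) that we know of is due to Bauer, Harms and Preston. We quote it in the form given in \cite{BM}.

\begin{thm}[\cite{BHP}]
The geodesic distance on these groups vanishes for $s\leq-1+1/p$ and does not vanish for $s\geq0$.
\end{thm}

The gap contains all the equations \eqref{eq:gsqg} strictly between SQG and Euler. The classical results on (b) concern $s=0$.

\begin{thm}[\cite{Shn,ER,BS}]
The volume-preserving group of the three-dimensional cube has finite $L^2$-diameter. That of a compact surface has infinite $L^2$-diameter.
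\end{thm}

The extension of the first statement to simply connected manifolds of dimension at least three is regarded as folklore; see the discussion in \cite{BS}. Our first result solves Problem \ref{prob}(a), borderline cases included.

\begin{thm}[Critical order]\label{thm:A}
Let $s\in\R$ and $1<p<\infty$.
\begin{enumerate}
\item If $\nu\geq3$, the geodesic distance on $\D(M)$ vanishes identically if and only if $s<0$.
\item If $M$ is symplectic of dimension $2n$, the geodesic distance on $\Ham(M)$ vanishes identically if and only if
\[
s<0\quad\text{and}\quad (s+1)p\leq n .
\]
\end{enumerate}
In all other cases the distance between distinct elements is positive.
\end{thm}

The next two results answer Problem \ref{prob}(b). The transition occurs on spheres of dimension at least three, and it never occurs for $\D(M)$ on a surface.

\begin{thm}[Diameter for spheres]\label{thm:B}
Let $\nu\geq3$ and $1<p<\infty$. The diameter of $\D(S^\nu)$ is zero for $s<0$ and infinite for $s\geq1$. It is finite and positive if $0\leq s<1$ and $sp<\nu-1$.
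\end{thm}

\begin{thm}[Diameter for surfaces]\label{thm:C}
If $\nu=2$ and $1<p<\infty$, the diameter of $\D(M)$ is zero for $s\leq-1+1/p$ and infinite otherwise.
\end{thm}

The point of Theorem \ref{thm:B} is that Shnirelman's boundedness phenomenon survives for metrics of positive order. The condition $sp<\nu-1$ is automatic when $s<1$ and $p\leq\nu-1$. In the Riemannian case $p=2$ we therefore obtain a complete picture:
\[
\begin{array}{l|ccc}
 &\text{zero}&\text{finite, positive}&\text{infinite}\\ \hline
\text{closed surfaces}&s\leq-1/2&\text{never}&s>-1/2\\
S^\nu,\ \nu\geq3&s<0&0\leq s<1&s\geq1
\end{array}
\]

Our starting point is the work of Schiffer and Zizza on Shnirelman's inequality \cite{SZ1,SZ2}. They realize a configuration by swapping cubes and sending fluid through pipes. To let planar pipes cross, they split each pipe into many thin subpipes and act on all of these simultaneously \cite{SZ2}. Their key observation is that the subdivision leaves the $L^p$ cost unchanged. Here we exploit the same subdivision in norms which do see the small scale.

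\subsection{Plan of the paper}
Section \ref{sec:ideas} explains the ideas and their origins, and Section \ref{sec:prelim} fixes the notation. Theorems \ref{thm:A} and \ref{thm:C} are proved in Section \ref{sec:critical}. Section \ref{sec:blocks} contains the building blocks for Theorem \ref{thm:B}. They are applied to closed pipes in Section \ref{sec:pipes}, and the proof is completed in Section \ref{sec:proof}. Two technical lemmas are proved in the Appendix.

\section{Thin pipes in Sobolev metrics: an overview}\label{sec:ideas}

This section is informal and is not used in the proofs.

\subsection{Strategy of proof for the critical order}
To make the distance vanish, it is enough to move a ball off itself at no cost. Divide the ball into pipes of width $1/K$ and drive them at unit speed in different directions, with zero mean. The $L^p$ cost does not depend on $K$. The stream function, however, has size $1/K$, so the $W^{s,p}$ cost is $O(K^s)$.

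The difficulty is the fluid that stagnates between the pipes. In dimension $\nu\geq3$ the direction can rotate from one pipe to the next, and nothing stagnates. A periodic Hamiltonian must have critical points, but we can confine the stagnation to Lagrangian planes. These have codimension $n$, so they are invisible to $W^{s+1,p}$ exactly when $(s+1)p\leq n$. Above this threshold the norm controls the maximum of the Hamiltonian on a typical Lagrangian torus, and symplectic rigidity gives a lower bound.

\subsection{Strategy of proof for the diameter}
\begin{itemize}
\item \textbf{Layers.} A horizontal flow splits into flows in thin slabs. A thin slab can be reshaped into a small cube, where motion is cheaper if $s<1$. This gives a bound which does not depend on the flow.
\item \textbf{Swaps.} Any permutation of cubes consists of boundedly many such flows. Hence any configuration can be reached at bounded cost, up to a set of small volume.
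\item \textbf{Closed pipes.} We subdivide an arbitrarily distorted closed pipe and pinch each subpipe into beads joined by thin strings. The beads are handled by swaps and the strings cost nothing. Thus circulation in the pipe has bounded cost, with no exceptional set.
\item \textbf{Removal of the errors.} The remaining errors are arranged into commutators of small support. Their product is a product of four circulations in closed pipes.
\end{itemize}

\subsection{Earlier ideas and open problems}
The link between displacement and vanishing is due to Eliashberg and Polterovich \cite{EP}. It was adapted to right-invariant metrics in \cite{She,BHP}. Cutting off a Hamiltonian near a moving submanifold is a device from \cite{EP,Ush}, and sets of zero capacity drive the constructions in \cite{JM,BHP}. The gain $r^{1-s}$ at scale $r$ is familiar from self-similar mixing \cite{ACM}, and \cite{BM} also bounds diameters by rescaling. Approximation by permutations goes back to Lax \cite{Lax} and Shnirelman \cite{Shn}. The identity \eqref{eq:BIP} comes from Burago, Ivanov and Polterovich \cite{BIP}. Theorem \ref{thm:C} combines our averaging lemma with Polterovich's argument for the Hofer diameter \cite{Pol}.

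We do not decide whether $\D(S^\nu)$ is bounded when $(\nu-1)/p\leq s<1$, a range which is empty for $p\leq\nu-1$. The only step that fails there is Lemma \ref{lem:arcs}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{General notation}
\begin{itemize}
\item $G$ is $\D(M)$ or $\Ham(M)$, and $[f,g]=fgf^{-1}g^{-1}$.
\item $W^{s,p}$ is the Sobolev--Slobodeckij space, defined by duality for $s<0$. We use a Riemannian metric with volume form $\mu$; another choice changes only constants.
\item Charts are volume-preserving, or Darboux in the symplectic case. Multiplying the form by a constant, we may assume that a chart contains any prescribed bounded set.
\item $|E|$ is the volume of $E$. The constant $C$ may change from line to line.
\end{itemize}

We use standard facts on Sobolev spaces \cite{Tri}. In particular
\begin{equation}\label{eq:interp}
\|F\|_{W^{\sigma,p}}\leq C\|F\|_{L^p}^{1-\sigma}\|F\|_{W^{1,p}}^{\sigma},\qquad 0<\sigma<1 .
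\end{equation}
Also, for a Hamiltonian $H$ of mean zero, $\|H\|_{W^{s+1,p}}$ is comparable to the $W^{s,p}$ norm of its vector field.

\subsection{The norm}
Concatenation, time reversal and change of variables give
\[
\|fg\|\leq\|f\|+\|g\|,\qquad\|f^{-1}\|=\|f\|,\qquad\|gfg^{-1}\|\leq C_g\|f\| .
\]
We write $f_j\to f$ if $\|f_jf^{-1}\|\to0$, or equivalently $\|f^{-1}f_j\|\to0$. Products, inverses and the norm are continuous. If smooth fields $u^j$ converge to a smooth field $u$ in $L^1_tW^{s,p}_x$, then their time-one maps converge. Indeed, $f_t^{-1}f^j_t$ is generated by $f_t^*(u^j_t-u_t)$.

By theorems of Thurston and Banyaga \cite{Ban}, $G$ is simple, and hence perfect. The elements of norm zero form a normal subgroup. So the distance is either a metric or identically zero.

\begin{lemma}\label{lem:crit}
Let $f,g\in G$ with $[f,g]\neq\id$. Suppose that $f_K\to f$, $h_K\to\id$ and $h_K(\spt f_K)\cap\spt g=\emptyset$. Then the distance vanishes identically.
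\end{lemma}
\begin{proof}
We have $\id=[h_Kf_Kh_K^{-1},g]\to[f,g]$, so $\|[f,g]\|=0$.
\end{proof}

\subsection{Volume-preserving isotopies}
Let $V$ be a connected open set in $M$, or in a Euclidean space of dimension at least two. Let $\SDiff_c(V)$ be the group of time-one maps of divergence-free fields compactly supported in $V$. Here and in Sections \ref{sec:blocks}--\ref{sec:proof}, a \emph{ball} is a smoothly embedded closed ball. We use three standard consequences of the disc theorem and Moser's method \cite{Mos}.
\begin{enumerate}
\item[(M1)] Two volume-preserving embeddings into $V$ of a finite disjoint union of balls or closed boxes differ by an element of $\SDiff_c(V)$. If one embedding tends to the other in $C^\infty$, the generating field can be taken to tend to zero in $C^1$.
\item[(M2)] A volume-preserving diffeomorphism that is smoothly isotopic to $\id$, with compact support in $V$, belongs to $\SDiff_c(V)$.
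\item[(M3)] A ball of volume less than $|V|$ has a volume-preserving embedding into $V$.
\end{enumerate}

\section{The critical order}\label{sec:critical}

Throughout this section $\sigma=s+1$. The norm \eqref{eq:norm} is monotone in $s$ up to constants. So in the vanishing statements we may assume $0<\sigma<1$. Let $U$ be the open unit ball of a chart.

\subsection{Pipes without stagnation}
\begin{prop}\label{prop:helix}
If $\nu\geq3$ and $s<0$, the distance on $\D(M)$ vanishes.
\end{prop}
\begin{proof}
Let $\zeta$ be a cutoff in the chart, equal to $1$ on $4U$. Set
\[
a_1=\frac3K\,\zeta\sin Kx_3,\qquad a_2=-\frac3K\,\zeta\cos Kx_3,
\]
\[
u=(\partial_3a_1,\ \partial_3a_2,\ -\partial_1a_1-\partial_2a_2,\ 0,\dots,0).
\]
This field is exact and divergence-free. By \eqref{eq:interp},
\[
\|u\|_{W^{s,p}}\leq C\|(a_1,a_2)\|_{W^{\sigma,p}}\leq CK^s .
\]
So its time-one map $h_K$ tends to $\id$. On $4U$ we have $u=3(\cos Kx_3,\sin Kx_3,0,\dots,0)$. Each point of $U$ thus travels a straight segment of length $3$, and $h_K(U)\cap U=\emptyset$. Apply Lemma \ref{lem:crit} to non-commuting $f,g$ supported in $U$, with $f_K=f$.
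\end{proof}

\subsection{Hamiltonian pipes}
The next lemma is classical. A proof is given in the Appendix.

\begin{lemma}\label{lem:cap}
Let $0<\sigma<1$, $p>1$ and $\sigma p\leq n$. For each finite set in $\R^n$ there are functions $\chi\in C_c^\infty(\R^n)$, equal to $1$ near that set, of arbitrarily small $W^{\sigma,p}$ norm.
\end{lemma}

\begin{lemma}\label{lem:cone}
There is a bounded Lipschitz function $S$ on $\R^n$ which, outside $\Lambda=\pi\Z^n$, is smooth and satisfies $|\nabla S|\geq3$.
\end{lemma}
\begin{proof}
The critical points of $S_0(x)=\sum_i\cos x_i$ are the points of $\Lambda$, and they are non-degenerate. Let $\Phi$ be the homeomorphism which is the identity outside the unit balls around these points and is radial in each such ball, with a fixed profile. We choose the profile so that $\Phi$ is a diffeomorphism off $\Lambda$ and $\Phi(z+x)=z+|x|^{-1/2}x$ for $z\in\Lambda$ and small $x$.

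At such a point $z+x$, all singular values of $D\Phi$ are comparable to $|x|^{-1/2}$, while $|\nabla S_0|\circ\Phi$ is comparable to $|x|^{1/2}$. By periodicity, $|\nabla(S_0\circ\Phi)|$ is bounded above and below by positive constants off $\Lambda$. Let $S$ be a large multiple of $S_0\circ\Phi$.
\end{proof}

\begin{prop}\label{prop:ham}
If $s<0$ and $\sigma p\leq n$, the distance on $\Ham(M)$ vanishes.
\end{prop}
\begin{proof}
Use Darboux coordinates $(x,y)\in\R^n\times\R^n$. Choose non-commuting $f,g$ supported in $U$, where $f$ is generated by some $F\in C_c^\infty(U)$.

By Lemma \ref{lem:cap} there is $\chi_K(x)$ with $\|\chi_K\|_{W^{\sigma,p}(\R^n)}\leq1/K$ which equals $1$ near the points of $K^{-1}\Lambda$ in the closed unit ball. The operator $\chi\mapsto\chi(x)F(x,y)$ is bounded on $L^p$ and on $W^{1,p}$, hence on $W^{\sigma,p}$. Therefore the time-one map $f_K$ of $(1-\chi_K)F$ tends to $f$. Its support is a compact subset of $U$ which misses the Lagrangian planes $K^{-1}\Lambda\times\R^n$.

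Put $S_K(x)=K^{-1}S(Kx)$. Near each $z\in K^{-1}\Lambda$, replace $S_K$ by
\[
S_K(z)+\bigl(1-\varphi((x-z)/\rho)\bigr)\bigl(S_K(x)-S_K(z)\bigr),
\]
where $\varphi$ is a fixed cutoff equal to $1$ near $0$. The resulting function $\tilde S_K$ is smooth. It satisfies $|\tilde S_K|\leq C/K$ and $|\nabla\tilde S_K|\leq C$, uniformly for small $\rho$. Choose $\rho$ so small that $\tilde S_K=S_K$ near the projection of $\spt f_K$ to the $x$-space.

Let $\zeta$ be a fixed cutoff equal to $1$ on $(2+\|\nabla S\|_\infty)U$, and let $h_K$ be generated by $\zeta\tilde S_K$. By \eqref{eq:interp}, $\|h_K\|\leq CK^s\to0$. On $\spt f_K$ we have $h_K(x,y)=(x,y\pm\nabla S_K(x))$, and this point lies outside $U$. Lemma \ref{lem:crit} applies.
\end{proof}

\subsection{Rigidity above the critical order}
Choose finitely many Hamiltonian fields which span every tangent space of $M$. Let $g_a$ be the composition of their flows for times $a=(a_1,\dots,a_m)$. If $A\subset\R^m$ is a small ball around $0$, the map $a\mapsto g_a(x)$ is a submersion near $\bar A$ for every $x$. By compactness,
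\begin{equation}\label{eq:average}
\int_A|F(g_a(x))|\,da\leq C\int_M|F|\qquad\text{for all }x\in M .
\end{equation}

\begin{lemma}[Averaging]\label{lem:trace}
Let $L\subset M$ be a closed submanifold of dimension $n$, and let $L_a=g_a(L)$. If $\sigma p>n$, then every smooth function $H$ satisfies
\[
\int_A\max_{L_a}|H|\,da\leq C\|H\|_{W^{\sigma,p}} .
\]
\end{lemma}
\begin{proof}
A Littlewood--Paley decomposition in charts gives $H=\sum_{j\geq0}H_j$ with
\[
\|\nabla^iH_j\|_{L^p}\leq C2^{j(i-\sigma)}\|H\|_{W^{\sigma,p}},\qquad0\leq i\leq n .
\]
The Sobolev inequality on balls of radius comparable to $2^{-j}$ in $L$ yields
\[
\max_{L_a}|H_j|\leq C2^{jn/p}\sum_{i=0}^n2^{-ij}\|(\nabla^iH_j)\circ g_a\|_{L^p(L)} .
\]
By \eqref{eq:average} and Fubini's theorem, the right-hand side has $L^p(A)$ norm at most $C2^{j(n/p-\sigma)}\|H\|_{W^{\sigma,p}}$. Now sum over $j$.
\end{proof}

We use Chekanov's theorem \cite{Che}: for each closed Lagrangian submanifold $L$ of a closed symplectic manifold there is $e(L)>0$ such that every Hamiltonian $F$ whose time-one map displaces $L$ from itself satisfies
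\[
\int_0^1(\max_MF_t-\min_MF_t)\,dt\geq e(L).
\]
By conjugation, the same constant works for all $L_a$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Propositions \ref{prop:helix} and \ref{prop:ham} give the vanishing statements. If $s\geq0$, the distance is a metric, because
\[
\int_M\operatorname{dist}(x,f(x))\leq\int_0^1\|u_t\|_{L^1}\,dt
\]
for every $u$ generating $f$.

It remains to treat $\Ham(M)$ when $\sigma p>n$. Let $f\neq\id$. Choose a small Darboux ball displaced by $f$, and a Lagrangian product torus $L$ inside it. Shrink $A$ so that all $L_a$ lie in this ball.

Let $H_t$ be any mean-zero Hamiltonian whose flow $f_t$ ends at $f$. The path $f_t^{-1}$ is generated by $-H_t\circ f_t$. Let $0\leq\chi\leq1$ equal $1$ near $L_a$. The flow of $-(\chi H_t)\circ f_t$ agrees with $f_t^{-1}$ on $L_a$, so it displaces $L_a$. Shrinking $\spt\chi$ to $L_a$, we get
\[
e(L)\leq2\int_0^1\max_{L_a}|H_t|\,dt .
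\]
Integrate over $A$ and use Lemma \ref{lem:trace}. This gives $|A|\,e(L)\leq C\int_0^1\|H_t\|_{W^{\sigma,p}}\,dt$, where $A$, $L$ and $C$ do not depend on $H$. Hence $\|f\|>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem \ref{thm:A} we may assume $\sigma p>1$. Let $L$ be an equator if $M=S^2$, and a non-contractible simple closed curve otherwise. We need two facts from \cite[Chapters 6 and 7]{Pol}:
\begin{itemize}
\item a time-periodic mean-zero Hamiltonian which generates a contractible loop in $\Ham(M)$ vanishes at some point of $L$ at some time;
\item the group $\pi_1(\Ham(M))$ has at most two elements.
\end{itemize}
By conjugation, the first fact also holds for each $L_a$.

Fix a mean-zero function $F$ equal to $1$ near $L$, with flow $\phi^t$. Shrink $A$ so that $F=1$ near every $L_a$. Let $H$ be any mean-zero Hamiltonian generating $\phi^\tau$, where $\tau>0$. Running $H$ twice gives a path which, by the second fact, is homotopic to $(\phi^{2\tau t})_{t\in[0,1]}$ with fixed endpoints. For a given $a$, reparametrize this path so that its Hamiltonian $H'$ vanishes near $t=0,1$ and
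\[
\max_{L_a}|H'_t|\leq1+2\int_0^1\max_{L_a}|H_{t'}|\,dt'\qquad\text{for all }t .
\]
The Hamiltonian $(H'_t-2\tau F)\circ\phi^{2\tau t}$ generates a contractible loop, and on $L_a$ it equals $H'_t-2\tau$. By the first fact, the right-hand side above is at least $2\tau$. Integrating over $A$ and using Lemma \ref{lem:trace}, we obtain $2\tau-1\leq C\|\phi^\tau\|$. Let $\tau\to\infty$.
\end{proof}

\section{Building blocks for the diameter estimate}\label{sec:blocks}

From now on $M=S^\nu$ with $\nu\geq3$, and $G=\D(M)$. Unless stated otherwise,
\[
0<s<\alpha<1,\qquad sp<\nu-1 .
\]
We fix a large open coordinate cube $Q$ whose concentric triple is relatively compact in a chart. Using action-angle coordinates in the $(x_1,x_2)$-plane, we also fix a solid torus
\[
T=\{(\theta,y)\in(\R/\Z)\times[-2,2]^{\nu-1}\}\subset Q .
\]
Its coordinates preserve volume, and $x_\nu$ is constant along each circle $y=\mathrm{const}$.

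\subsection{Layered flows}
A diffeomorphism is \emph{layered} in a cube if it is the time-one map of a smooth divergence-free field which is supported in that cube and has one identically vanishing component.

Let $Q'=(-1,2)^\nu$. For $f\in\SDiff_c(Q')$ let $|f|_\alpha$ be the infimum of $\int_0^1[u_t]_{C^\alpha}\,dt$ over the divergence-free fields compactly supported in $Q'$ which generate $f$. Suppose that $f$ consists of copies of maps $f_j\in\SDiff_c(Q')$, scaled by a factor $r$ and placed in disjoint translates of $rQ'$. Running all the paths simultaneously, each at almost constant speed, gives
\begin{equation}\label{eq:parallel}
|f|_\alpha\leq2r^{1-\alpha}\max_j|f_j|_\alpha .
\end{equation}

\begin{prop}[Subdivision into layers]\label{prop:layer}
There is $C=C(\nu,\alpha)$ such that $|f|_\alpha\leq C$ for every $f$ which is layered in $[0,1]^\nu$.
\end{prop}
\begin{proof}
Write $x=(x',z)$, where the $z$-component of the field vanishes. For $\lambda>0$, let $\mathcal U_\lambda$ be the class of smooth divergence-free fields on the time interval $[0,1]$ which are supported in $[0,1]^\nu$, have no $z$-component, and satisfy
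\[
|u|,\ |\partial_tu|,\ |\nabla_{x'}u|\leq\lambda,\qquad|\partial_zu|\leq20\lambda .
\]
Let $D_\lambda$ be the supremum of $|f|_\alpha$ over their time-one maps. Clearly $D_\lambda<\infty$. We show that $D_\lambda$ is bounded independently of $\lambda$.

Let $m\geq2$ be an integer, and put $r=(3/(4m))^{1/\nu}$. Fix $m$ so large that
\[
4r^{1-\alpha}\leq\tfrac12,\qquad\lfloor1/r\rfloor^\nu\geq m+2 .
\]
Choose a smooth $1/m$-periodic function $\chi(z)\in[0,1]$, with $|\chi'|\leq8m$, which equals $0$ on one quarter of the period and $1$ on the opposite quarter. For $u\in\mathcal U_\lambda$ put
\[
u^1(t,x)=\chi\,u(\chi t,x),\qquad u^2(t,x)=(1-\chi)\,u\bigl(\chi+(1-\chi)t,x\bigr).
\]
These fields are divergence-free. Since $z$ is conserved, their time-one maps satisfy $f=f^2f^1$.

Each $u^i$ is supported in at most $m+2$ disjoint closed slabs $[0,1]^{\nu-1}\times I_j$, with $|I_j|=3/(4m)$. Restrict $u^i$ to one slab and stretch $I_j$ to $[0,1]$. The new field belongs to $\mathcal U_\lambda$. Indeed, the first three bounds are inherited, and its $z$-derivative is at most
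\[
\frac3{4m}(20\lambda+16m\lambda)\leq20\lambda .
\]

Each slab has volume $r^\nu$, and $Q'$ contains $m+2$ disjoint open cubes of side $3r$. By (M1) there is $b_i\in\SDiff_c(Q')$ which maps the slabs onto the concentric cubes of side $r$, by affine maps with positive diagonal linear part. It does not depend on $u$ or $\lambda$. The map $b_if^ib_i^{-1}$ consists of scaled copies of time-one maps of fields in $\mathcal U_\lambda$. By \eqref{eq:parallel},
\[
D_\lambda\leq2|b_1|_\alpha+2|b_2|_\alpha+4r^{1-\alpha}D_\lambda .
\]
Hence $D_\lambda\leq4(|b_1|_\alpha+|b_2|_\alpha)$.
\end{proof}

\begin{coro}\label{cor:layer}
Every map layered in $Q$ has norm at most $C$. Moreover, consider a cubical grid of dyadic side $r\leq1/8$ in the coordinates of $T$, and those of its cubes which meet $\{|y|_\infty\leq1\}$. If $f$ is a product of one layered map in each of these cubes, then $\|f\|\leq Cr^{1-\alpha}$.
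\end{coro}
\begin{proof}
We have $C^\alpha\subset W^{s,p}$, which gives the first claim. For the second, split the cubes into $4^\nu$ families with disjoint triples, and use \eqref{eq:parallel} for each family.
\end{proof}

\subsection{Swaps of cubes}
A permutation of equal cubes, which we call \emph{cells}, always acts by translations.

\begin{lemma}\label{lem:swap}
Let $\pi$ permute the cells of a regular subdivision of a cube, and let $E$ be a compact subset of the union of the open cells. Then some product of $2\nu-1$ maps layered in the cube equals $\pi$ near $E$.
\end{lemma}
\begin{proof}
By Hall's theorem, a permutation of a rectangular array is a product of three permutations which preserve the columns, the rows and the columns, respectively; see \cite{ACG}. By induction, $\pi$ is a product of $2\nu-1$ permutations, each changing a single coordinate.

Shrink all cells by a common factor so that they still contain $E$ in their interiors. A factor which changes only $x_1$, say, is a product of transpositions of cells adjacent in that direction. By (M1) in the $(x_1,x_2)$-plane, two adjacent shrunken squares can be swapped by a flow inside the rectangle formed by the two full squares. Multiply this planar field by a cutoff in $x_3,\dots,x_\nu$ to swap the two shrunken cells inside the union of the full ones. All these fields have zero third component, so their concatenation gives one layered map.
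\end{proof}

A \emph{piecewise map} is a volume-preserving diffeomorphism between two open subsets of $M$ of full measure. Modulo agreement on such subsets, piecewise maps form a group containing $G$. Let $\mathbf m(\psi)$ be the volume of the complement of the largest open set on which $\psi=\id$. This function is subadditive and invariant under inversion and conjugation.

Fix finitely many disjoint open sets $M_i$, each relatively compact in a chart, whose union has full measure. We take them so small that for all $i,j$ there is $g_{ij}\in G$ with $g_{ij}(M_i\cup M_j)\subset Q$. This is possible because any two points can be moved into $Q$ and $M\times M$ is compact. A \emph{cell permutation} permutes the dyadic cubes of one generation which lie in the sets $M_i$, and fixes everything else. The following variant of Lax's theorem is proved in the Appendix.

\begin{lemma}\label{lem:lax}
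For each piecewise map $\psi$ and each $\eta>0$ there are $e\in G$ and a cell permutation $\pi$ with $\|e\|<\eta$ and $\mathbf m(\pi^{-1}\psi e)<\eta$. If $\psi=\id$ outside $Q$, we may instead take for $\pi$ a permutation of a dyadic subdivision of $Q$.
\end{lemma}

\begin{prop}\label{prop:lusin}
There is $C_1$ such that, for each piecewise map $\psi$ and each $\delta>0$, some $c\in G$ satisfies $\|c\|\leq C_1$ and $\mathbf m(c^{-1}\psi)<\delta$.
\end{prop}
\begin{proof}
If $\psi=\id$ outside $Q$, combine Lemmas \ref{lem:lax} and \ref{lem:swap} with Corollary \ref{cor:layer}. In general, Lemma \ref{lem:lax} reduces the claim to a cell permutation, which is a product of two involutions. Group the transpositions of each involution according to the pair $M_i,M_j$ containing the two cells. This gives a bounded number of factors, each supported in some $M_i\cup M_j$. Conjugate each factor by the fixed map $g_{ij}$ and apply the first case.
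\end{proof}

\subsection{Beads and strings}

\begin{lemma}\label{lem:untwist}
Let $k\in G$ and $v>\mathbf m(k)$. There are $e\in G$ of arbitrarily small norm and a finite union $E$ of disjoint balls such that $|M\setminus E|<v$ and $ek\in\SDiff_c(M\setminus E)$.
\end{lemma}
\begin{proof}
Choose an isotopy $k_t$ from $\id$ to $k$. If $k=\id$ near $x$, then $Dk_t(x)$ defines a loop in the bundle of oriented frames. Since $M$ is simply connected, the fundamental group of this bundle is generated by a full rotation in a $2$-plane and has order at most two.

Fill most of the interior of $\{k=\id\}$ with finitely many disjoint round coordinate balls of radius at most $r$. In each ball where the loop is non-trivial, perform a full rotation, with the angle cut off radially in a shell of small fixed relative width. Call the result $e$. Its field has size $O(r)$ and bounded gradient, so $\|e\|=O(r^{1-s})$ by \eqref{eq:interp}. Let $E\Subset E'$ be unions of slightly smaller concentric balls, with $e=\id$ on $E'$ and $|M\setminus E|<v$.

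The space of orientation-preserving embeddings of $E'$ is homotopy equivalent to the space of framed configurations of its centres. As $\nu\geq3$, general position shows that the fundamental group of the latter is a product of copies of the group above. So the isotopy from $\id$ to $ek$ restricts to a contractible loop of embeddings of $E'$. By the parametric isotopy extension theorem, $ek$ is isotopic to $\id$ relative to $E'$. Now apply (M2).
\end{proof}

\begin{lemma}[Strings cost nothing]\label{lem:arcs}
Let $E\subset M$ be compact, and let $k$ be generated by a divergence-free field vanishing near $E$. Let $\Gamma$ be a finite union of disjoint embedded arcs which meet $E$ exactly at their endpoints. Then there are maps $c\in G$ of arbitrarily small norm with $c=k$ near $E\cup\Gamma$.
\end{lemma}
\begin{proof}
Let $u_t$ be the field, $k_t$ its flow, and $w_t=k_t^*u_t$. The closed form $\iota_{w_t}\mu$ has degree $\nu-1\geq2$, so it pulls back to zero on $\Gamma$. The radial homotopy formula on a tubular neighbourhood gives a primitive $\beta_t$ which vanishes at all points of $\Gamma$ and near the endpoints.

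Let $\chi_\rho$ be a cutoff at distance $\rho$ from $\Gamma$, and define $w_t'$ by $\iota_{w_t'}\mu=d(\chi_\rho\beta_t)$. For small $\rho$ we have $w'_t=w_t$ near $E\cup\Gamma$. Moreover $|w'_t|\leq C$ and $|\nabla w'_t|\leq C/\rho$, and the support has volume $O(\rho^{\nu-1})$. The flow of $(k_t)_*w'_t$ agrees with $k_t$ near $E\cup\Gamma$. By \eqref{eq:interp} its length is $O(\rho^{(\nu-1)/p-s})$, which tends to zero with $\rho$.
\end{proof}

\begin{lemma}[Pinching a pipe]\label{lem:pinch}
There is $\kappa>0$ with the following property. For each $0<\rho<\kappa$, some product of $\nu-1$ maps layered in the cube $\{|\theta|,|y|_\infty\leq\frac12\}$ sends the part $\{|y|_\infty\leq\kappa\}$ of this cube into
\[
\{|y|_\infty\leq\rho\}\cup\{|\theta|\geq\tfrac14,\ |y|_\infty\leq\tfrac14\}.
\]
\end{lemma}
\begin{proof}
Choose $a\in C_c^\infty(-\frac12,\frac12)$ with $\theta a(\theta)\geq0$, and with $a(\theta)=\theta$ for $|\theta|\leq\frac14$. Let $b$ be smooth and nondecreasing, with $|b|\leq2$ and $b(z)=z$ for $|z|\leq1$. Let $\zeta(y)$ be a cutoff in the cube, equal to $1$ for $|y|_\infty\leq\frac14$. Fix $\kappa$ with $\kappa(1+2\|a'\|_\infty)<\frac14$, and put $\kappa_t=\kappa e^{-t}$.

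For $j=1,\dots,\nu-1$ in turn, run the flow
\[
\dot\theta=\partial_{y_j}\Psi_t,\qquad\dot y_j=-\partial_\theta\Psi_t,\qquad\Psi_t=a(\theta)\,\kappa_tb(y_j/\kappa_t)\,\zeta(y),
\]
for $0\leq t\leq\log(\kappa/\rho)$. Each of these flows is layered because $\nu\geq3$. For a point starting in $\{|y|_\infty\leq\kappa\}$, the coordinate $y_j$ changes by at most $2\kappa\|a'\|_\infty$. So the point stays in $\{|y|_\infty<\frac14\}$, where $|\theta|$ is nondecreasing. If the point ends with $|\theta|<\frac14$, then $a'=1$ along its whole trajectory. In that case $y_j(t)=e^{-t}y_j(0)$ during the $j$-th flow, and the final position has $|y|_\infty\leq\rho$.
\end{proof}

\section{Flows in closed pipes}\label{sec:pipes}

For $\phi\in C_c^\infty((-1,1)^{\nu-1})$ define $R_\phi\in G$ by $R_\phi(\theta,y)=(\theta+\phi(y),y)$ on $T$ and by the identity elsewhere. We call any conjugate $gR_\phi g^{-1}$, $g\in G$, a \emph{circulation}. It moves the fluid along the closed pipe $g(T)$, which may be arbitrarily long and distorted.

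\begin{thm}\label{thm:pipe}
There is $C_2$ such that every circulation has norm at most $C_2$.
\end{thm}
\begin{proof}
Fix $g$ and $\phi$. Below, $C$ is independent of both. Choose a dyadic $\ell\leq1/8$ with $C_g\ell^{1-\alpha}\leq1$. By Proposition \ref{prop:lusin} and Lemma \ref{lem:untwist} we can write
\[
g=ck,\qquad\|c\|\leq C,\qquad k\in\SDiff_c(M\setminus E),
\]
where $E$ is a finite union of disjoint balls and $|M\setminus E|<\ell^\nu/4$. Choose a dyadic $r<\ell$ so small that the points of $T$ within coordinate distance $\sqrt\nu\,r$ of $T\setminus E$ have volume less than $\ell^\nu/2$.

\emph{Subdivision into subpipes.} A partition of unity gives $\phi=\sum_i\phi_i$, where each $\phi_i$ is supported within sup-distance $\kappa r$ of a translate of $2r\Z^{\nu-1}$. The number of terms depends only on $\nu$ and $\kappa$. Since $R_\phi=\prod_iR_{\phi_i}$, it suffices to bound $\|gRg^{-1}\|$ for a single $R=R_{\phi_i}$. This map is layered in $Q$, so $\|R\|\leq C$.

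The support of $R$ lies in thin subpipes around finitely many circles. Take a grid of \emph{blocks} of side $\ell$, subdivided into cells of side $r$, and placed so that these circles pass through cell centres. In each cell crossed by a circle, call the closed concentric cube of side $r/2$ a \emph{bead}. Let $Y$ be the union of the beads and the circles.

\emph{The beads.} In each block at most half of the cells carry a bead, and at least half are contained in $E$. So we can permute the cells of each block in such a way that all beads land in $E$. Lemma \ref{lem:swap} and Corollary \ref{cor:layer} give $\Pi\in G$ which realizes these permutations on the beads, with $\|\Pi\|\leq C\ell^{1-\alpha}$.

\emph{The strings.} Apply Lemma \ref{lem:arcs} to $k$, to the image of the beads under $\Pi$, and to the images of the arcs joining consecutive beads. We obtain $c'$ with $\|c'\|\leq1$ such that $cc'=g$ on $\Pi(O)$, for some neighbourhood $O$ of $Y$.

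\emph{Pinching.} Apply Lemma \ref{lem:pinch}, at scale $r$, between each two consecutive bead centres. For small $\rho$ this gives $P\in G$ with $P(\spt R)\subset O$. By Corollary \ref{cor:layer}, $\|P\|\leq Cr^{1-\alpha}$, however small $\rho$ is.

Set $h=\Pi P$, so that $\|h\|\leq C\ell^{1-\alpha}$. The maps $g$ and $cc'$ agree near the support of $hRh^{-1}$. Therefore
\[
gRg^{-1}=(ghg^{-1})^{-1}\,(cc'h)\,R\,(cc'h)^{-1}\,(ghg^{-1}),
\]
and $\|gRg^{-1}\|\leq2C_g\|h\|+2\|cc'h\|+\|R\|\leq C$.
\end{proof}

\begin{prop}\label{prop:small}
For each integer $J\geq1$ let $v_J=(2J+1)^{-2}$. If $x_j,k_j\in G$ and $\mathbf m(k_j)<v_J$ for $1\leq j\leq J$, then
\[
\bigl\|[x_1,k_1]\cdots[x_J,k_J]\bigr\|\leq4C_2 .
\]
\end{prop}
\begin{proof}
By continuity we may perturb the factors by arbitrarily small amounts. We shall use the following remark twice. Let $E$ be a finite union of disjoint balls, and join the balls into a tree by disjoint arcs $\Gamma$ transverse to $\partial E$. Then $E\cup\Gamma$ has arbitrarily small neighbourhoods which are balls. Since $M$ is a sphere, the disc theorem shows that every compact set disjoint from $E\cup\Gamma$ lies in a ball contained in $M\setminus E$.

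\emph{Step 1: reduction to a single ball.} By Lemmas \ref{lem:untwist} and \ref{lem:arcs} and the remark, we may assume that each $k_j$ is supported in a ball of volume less than $v_J$. Our product is then $y_1\cdots y_{2J}$, where $y_{2j}=k_j^{-1}$, each $y_i$ is supported in a ball $B_i$ with $|B_i|<v_J$, and
\begin{equation}\label{eq:pair}
y_{2j-1}=x_jy_{2j}^{-1}x_j^{-1},\qquad B_{2j-1}=x_j(B_{2j}).
\end{equation}

Now choose $E$ disjoint from all $B_i$, with $|M\setminus E|<2Jv_J$, and a tree $\Gamma$ as in the remark. By (M3) and (M1), some element of $\SDiff_c(M\setminus E)$ moves $B_i$ off $\Gamma$. Applying Lemma \ref{lem:arcs} to its inverse, we find arbitrarily small $c_i$ such that $c_i^{-1}(B_i)$ misses $E\cup\Gamma$. Replace $y_i$ by $c_i^{-1}y_ic_i$ and $B_i$ by $c_i^{-1}(B_i)$. Then \eqref{eq:pair} still holds, with new $x_j$. By the remark, all $B_i$ now lie in one ball $B$ with $|B|<2Jv_J<1/(2J+1)$.

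\emph{Step 2: spreading the factors along a pipe.} By (M3) and (M1), $B$ can be moved into $(0,\frac1{2J+1})\times(-\frac12,\frac12)^{\nu-1}\subset T$. Hence there is a circulation $R$ for which the balls $R^i(B)$, $0\leq i\leq2J$, are disjoint. Put
\[
z_i=y_{i+1}\cdots y_{2J},\qquad Z=\prod_{i=0}^{2J-1}R^iz_iR^{-i},\qquad W=\prod_{i=1}^{2J}R^iy_iR^{-i}.
\]
Comparing both sides on each ball $R^i(B)$, we find
\begin{equation}\label{eq:BIP}
[R,Z]=(y_1\cdots y_{2J})^{-1}W .
\end{equation}

\emph{Step 3: cancelling in pairs.} Embed the balls $R^{2j}(B_{2j})$ disjointly in $(0,\frac12)\times(-\frac12,\frac12)^{\nu-1}$, preserving volume. Identify $R^{2j-1}(B_{2j-1})$ with $R^{2j}(B_{2j})$ through $R^{2j-1}x_jR^{-2j}$, and embed it by the same map followed by $\theta\mapsto\theta+\frac12$. By (M1), these $2J$ embeddings extend to one element of $G$. Thus there is a circulation $R'$ which equals $R^{2j-1}x_jR^{-2j}$ on $R^{2j}(B_{2j})$ for every $j$. By \eqref{eq:pair},
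\[
W=[R',Z'],\qquad Z'=\prod_{j=1}^JR^{2j}y_{2j}^{-1}R^{-2j}.
\]
Both $[R,Z]$ and $[R',Z']$ are products of two circulations. The claim follows from \eqref{eq:BIP} and Theorem \ref{thm:pipe}.
\end{proof}

\section{Proof of the diameter theorem}\label{sec:proof}

We need two classical facts about the symmetric group $\mathfrak S_N$, $N\geq4$. First, every even permutation is a commutator in $\mathfrak S_N$ \cite{Ore}. Second, let $\mathsf F$ be the free group on symbols $X_\pi$, $\pi\in\mathfrak S_N$, and let $\mathsf R$ be the kernel of the map $\mathsf F\to\mathfrak S_N$, $X_\pi\mapsto\pi$. Then the Schur multiplier
\[
(\mathsf R\cap[\mathsf F,\mathsf F])/[\mathsf F,\mathsf R]
\]
has order two and is generated by the class of $[X_{(12)},X_{(34)}]$ \cite{Sch}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:A}, the diameter is zero exactly when $s<0$.

Let $s\geq1$. Along any flow, $\log|Df_1(x)|\leq\int_0^1|\nabla u_t|(f_t(x))\,dt$. Hence $\int_M\log|Df|\leq C\|f\|$. The integrand is nonnegative because $f$ preserves volume. For $f=R_{j\phi}$ it tends to infinity with $j$ wherever $\nabla\phi\neq0$. So the diameter is infinite.

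It remains to prove finiteness. By monotonicity we may assume that $s$ is as in Section \ref{sec:blocks}. Let $f\in G$. Since $G$ is perfect, $f=\prod_{i=1}^m[a_i,b_i]$ for some $m$. By Lemma \ref{lem:lax} and continuity, we may assume that there are cell permutations $\pi_i,\tau_i$ with
\[
\mathbf m(\pi_i^{-1}a_i)<v_{2m}/2,\qquad\mathbf m(\tau_i^{-1}b_i)<v_{2m}/2 .
\]
After refinement they all belong to one group $\mathfrak S_N$ of cell permutations.

By the two facts above, there is an identity in $\mathsf F$ of the form
\begin{equation}\label{eq:schur}
\prod_{i=1}^m[X_{\pi_i},X_{\tau_i}]=[X_\pi,X_\tau]\,[X_{(12)},X_{(34)}]^\epsilon\prod_{j=1}^J[w_j,r_j],
\end{equation}
with $\epsilon\in\{0,1\}$, $w_j\in\mathsf F$ and $r_j\in\mathsf R$. No inverses are needed in the last product, since $[w,r]^{-1}=[rw,r^{-1}]$.

With this identity fixed, choose $0<\delta<v_{2m}/2$ so that $\delta$ times the length of each word $r_j$ is less than $v_J$. For every $\xi\in\mathfrak S_N$, Proposition \ref{prop:lusin} provides $c_\xi\in G$ with $\|c_\xi\|\leq C_1$ and $\mathbf m(c_\xi^{-1}\xi)<\delta$. Substitute $c_\xi$ for $X_\xi$ in \eqref{eq:schur}. Each $r_j$ becomes an element with $\mathbf m<v_J$. By Proposition \ref{prop:small},
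\[
\Bigl\|\prod_{i=1}^m[c_{\pi_i},c_{\tau_i}]\Bigr\|\leq8C_1+4C_2 .
\]

Finally, $a_i=c_{\pi_i}k_i$ and $b_i=c_{\tau_i}l_i$, where $\mathbf m(k_i),\mathbf m(l_i)<v_{2m}$. We use the identities
\[
[ck,b]=c\,[kb,k^{-1}]\,c^{-1}\,[c,b],\qquad[c,c'l]=[c,c']\;c'\,[c,l]\,c'^{-1}.
\]
The set of commutators $[x,k]$ with $\mathbf m(k)<v_{2m}$ is invariant under conjugation. Hence $f$ is the product of $\prod_i[c_{\pi_i},c_{\tau_i}]$ and $2m$ commutators from this set. A second application of Proposition \ref{prop:small} gives
\[
\|f\|\leq8C_1+8C_2,
\]
and this bound does not depend on $f$.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem:cap} and \ref{lem:lax}}

\begin{proof}[Proof of Lemma \ref{lem:cap}]
Let $\varphi\in C_c^\infty(\R^n)$ equal $1$ near $0$, and put
\[
\chi_J(x)=\frac1J\sum_{j=J}^{2J-1}\varphi(2^jx).
\]
Then $\chi_J=1$ near $0$, its support shrinks to $0$, and $\|\chi_J\|_{L^p}\to0$. Since $2^{-jn/p}\leq2^{-j\sigma}$,
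\[
|z|^{-\sigma}\|\chi_J(\cdot+z)-\chi_J\|_{L^p}\leq\frac CJ\sum_{j=J}^{2J-1}\min\bigl\{(2^j|z|)^{1-\sigma},(2^j|z|)^{-\sigma}\bigr\}.
\]
The sum is bounded uniformly in $z$ and $J$, and its integral against $|z|^{-n}dz$ is $O(J)$. So the $p$-th power of the Gagliardo seminorm of $\chi_J$ is $O(J^{1-p})$, which tends to zero. For a finite set, add translates of $\chi_J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lax}]
We precompose $\psi$ with finitely many corrections of arbitrarily small norm. At each stage we discard a set of arbitrarily small volume. By \eqref{eq:interp}, a field of size $O(r)$ with bounded gradient has $W^{s,p}$ norm $O(r^{1-s})$. The constants here may depend on earlier choices, because $r$ is chosen afresh at each stage.

\emph{Step 1: affine pieces.} Cover most of $M$ by finitely many disjoint closed cubes. We require that each lies in one $M_i$, and that $\psi$ is smooth near it and maps it into one $M_j$. Subdivide these cubes into cubes of side at most $r$. On such a small cube let $A$ be the first-order Taylor polynomial of $\psi$ at the centre. Consider $\psi^{-1}A$ on the concentric cube shrunk by a fixed factor close to $1$. After rescaling to unit size, it tends to the inclusion in $C^\infty$ as $r\to0$, uniformly over the cubes. By (M1) it is realized by a field of size $O(r)$ with bounded gradient, supported in the small cube. After this correction the map is affine on each shrunken cube.

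\emph{Step 2: translations.} The conjugates of $SO(\nu)$ generate $SL(\nu,\R)$. On each piece, write the inverse of the linear part as $O_1\cdots O_l$, where each $O_i$ is a rotation for some Euclidean norm. Fill most of the piece with finitely many disjoint balls of radius at most $r$ for the first of these norms. In each ball perform the rotation $O_1$ about the centre, with its generator cut off radially in a shell of small fixed relative width. This field is divergence-free, has size $O(r)$ and has bounded gradient. On the inner balls the map is again affine, and its linear part has been multiplied on the right by $O_1$. Repeat inside these balls with $O_2,\dots,O_l$. The map is now a translation on each of finitely many disjoint ellipsoids.

\emph{Step 3: dyadic translations.} Shrink the ellipsoids slightly. By (M1), we can precompose with arbitrarily small translations on them so that all translation vectors become dyadic. For a sufficiently fine generation, the cells inside these ellipsoids cover most of $M$ and are mapped injectively to cells. Extend this injection to a permutation $\pi$.

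If $\psi=\id$ outside $Q$, carry out the same steps inside $Q$, with the dyadic grid of $Q$.
\end{proof}

\end{document}
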